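\documentclass[reqno,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbD}{{\mathbb{D}}}
\newcommand{\tG}{\widetilde{\mathbb{G}}}
\newcommand{\calA}{{\mathcal{A}}}
\newcommand{\one}{{\mathbf{1}}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ima}{Im}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title[Meromorphic Jost Functions via the Born Series]
{Meromorphic Jost Functions via the Born Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Simon's theorem that exponentially decaying
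Jacobi parameters have a complete asymptotic series exactly when the
Jost function is entire meromorphic, including the relation between
the poles and the exponential rates in the presence of bound states.
Both directions come from one formula, which writes the Laurent
coefficients of a scattering function as the Jacobi parameters plus
fixed multilinear forms in their tails. The argument applies in a disk
of any radius.
\end{abstract}

\maketitle

\section{Introduction} \label{s1}

Our subject is the Jost function of a Jacobi matrix
\[
J=\begin{pmatrix} b_1 & a_1 & 0 & \dots \\
a_1 & b_2 & a_2 & \dots \\
0 & a_2 & b_3 & \dots \\
\vdots & \vdots & \vdots & \ddots
\end{pmatrix}
\]
with $a_n>0$ and $b_n$ real. We collect the parameters in one sequence
$x$, with generating function $B$:
\begin{equation} \label{1.1}
x_{2n-1}=-b_n, \qquad x_{2n}=1-a_n^2, \qquad
B(z)=1+\sum_{k=1}^\infty x_kz^k.
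\end{equation}
As in \cite{Jost3}, exponential decay is assumed throughout: for some
fixed $r>1$,
\begin{equation} \label{1.2}
x_k=O(r^{-k}).
\end{equation}

Write $\bbD_R=\{z\mid\abs{z}<R\}$ and $\bbD=\bbD_1$, and put $a_0=1$.
The Jost solution $\{u_n(z)\}_{n=0}^\infty$ is the solution of
\begin{equation} \label{1.3}
a_{n-1}u_{n-1}+b_nu_n+a_nu_{n+1}=(z+z^{-1})u_n \qquad (n\geq 1)
\end{equation}
with $z^{-n}u_n(z)\to 1$ for $0<\abs{z}\leq 1$. The Jost function is
$u=u_0$. It is analytic near $\overline{\bbD}$, and its zeros in $\bbD$
are the poles of
\[
M(z)=\langle\delta_1,(z+z^{-1}-J)^{-1}\delta_1\rangle .
\]
These classical facts \cite{Jost2,GC,Teschl} are rederived in
Section~\ref{s2}.

\begin{definition}
The Jacobi parameters have a \emph{complete asymptotic series} if, for
every $\rho>1$, there are finitely many $\mu_i$ with $\abs{\mu_i}>1$
and polynomials $p_i$ such that
\[
x_k=\sum_i p_i(k)\mu_i^{-k}+O(\rho^{-k}).
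\]
\end{definition}

The theorem we want to reprove is

\begin{theorem}[Simon \cite{Jost3}] \label{T1.1}
The following are equivalent: the Jacobi parameters have a complete
asymptotic series; $B$ is entire meromorphic; $u$ is entire
meromorphic.
\end{theorem}

Its refined form locates the poles and needs two more notions. For
$\Omega\subset\{z\mid\abs{z}>1\}$, let
\[
\tG(\Omega)=\{\pm\mu_1\cdots\mu_m\mid m\geq 1,\ \mu_i\in\Omega\}.
\]

\begin{definition}
Let $u$ be meromorphic in $\bbD_R$. A zero $z_0$ of $u$ with
$R^{-1}<\abs{z_0}<1$ is \emph{noncanonical} if $1/z_0$ is not a pole of
$u$ and
\begin{equation} \label{1.4}
u'(z_0)\,u(1/z_0)\,\Res_{z_0}M\neq z_0-z_0^{-1}.
\end{equation}
\end{definition}

\begin{theorem} \label{T1.2}
Let $1<R\leq\infty$. Then $u$ is meromorphic in $\bbD_R$ if and only if
$B$ is. In that case, let $T$ be the set of poles of $B$ in $\bbD_R$,
and let $P$ consist of the poles of $u$ in $\bbD_R$ and the reciprocals
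of the noncanonical zeros. Then
\begin{equation} \label{1.5}
P\subset\tG(T), \qquad T\subset\tG(P).
\end{equation}
\end{theorem}

\begin{remarks}
1. The case $R=\infty$ contains Theorems~1.6 and 1.7 of \cite{Jost3},
where it is also noted that there are versions for certain finite
radii. We make no assumption on the bound states or on $u(\pm1)$.

2. The condition printed as (1.27) in \cite{Jost3} has the opposite
sign from \eqref{1.4}. This is a misprint: \eqref{1.4} is what follows
from (4.5) of that paper, and it is the condition the proofs there use.
As a check, let $b_1=2$ and let all other parameters be free. Then
$u=1-2z$, $M=z/(1-2z)$, and $T=\emptyset$, so the zero $z_0=\frac12$
has to be canonical. Both sides of \eqref{1.4} equal $-\frac32$.
\end{remarks}

The proof in \cite{Jost3}, which is the only one we know of, has three
stages. It starts from the analogous theorem for orthogonal polynomials
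on the unit circle, proved in \cite{MSF} by an induction on the
asymptotics of those polynomials together with the Nevai--Totik theorem
\cite{NT}. It carries that theorem to the line by the second Szeg\H{o}
map, which requires inverting the nonlinear relations between the two
sets of recursion coefficients. Finally, it handles bound states by a
case analysis of the poles of $u$ and $M$ under coefficient stripping.

We will work with \eqref{1.3} alone. For $N$ large, let $y_k$ be the
Laurent coefficients of $(1-z^{-2})u_N(z)/u_N(1/z)$. We will show that
\begin{equation} \label{1.6}
y_{2n+j}=x_{2n+j}+Q_j(x_{2n+1},x_{2n+2},\dots)
\qquad (j=1,2;\ n\geq N),
\end{equation}
where $Q_j$ is a power series that starts at second order and does not
depend on $n$. Substituting an asymptotic series for $x$ into $Q_j$
gives a more accurate asymptotic series for $y-x$. So $x$ has such a
series if and only if $y$ does. Apart from a norm bound, we never need
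to know what the terms of $Q_j$ are.

Several of the ingredients have earlier sources. The idea of getting
the inverse direction from the direct one by a bootstrap is from
\cite[Section~4]{MSF}, where Simon also suggests, without pursuing it,
that his calculations should amount to a Born series. Canonical
weights, and the device of stripping coefficients and discarding the
low powers in a Laurent series, are from Damanik--Simon \cite{Jost2}.
Geronimo--Mart\'inez-Finkelshtein \cite{GM} and Geronimo--Iliev
\cite{GI} characterize decay of recursion coefficients by decay of
Fourier coefficients of a scattering function. On the circle,
Mart\'inez-Finkelshtein--McLaughlin--Saff \cite{MMS} expand the
recursion coefficients in iterated Cauchy transforms of the scattering
function. Multilinear expansions and covariance under shifts are
standard for the nonlinear Fourier transform \cite{TT}. What we add is
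the observation that \eqref{1.6} suffices for the whole theorem. No
result of these papers is used in the proofs.

Section~\ref{s2} establishes \eqref{1.6}, and Section~\ref{s3} carries
out the substitution. Section~\ref{s4} identifies the poles of
$\sum_{k\geq1}y_kz^k$ with $P$ and completes the proofs.

\section{The Born Series and Coefficient Stripping} \label{s2}

Our aim in this section is \eqref{1.6}. We begin with the usual
construction of the Jost solution, since we need the form of the series
it produces.

Let $X$ be the space of complex sequences $v=\{v_k\}_{k=1}^\infty$ with
$\norm{v}=\sum_k k\abs{v_k}<\infty$. Let $(\tau v)_k=v_{k+2}$, so that
$\tau x$ describes $J$ with its first row and column removed. Put
$q_m=1+z^2+\dots+z^{2m-2}$ and $q_0=0$. On bounded sequences
$f=\{f_n\}_{n=0}^\infty$, define
\[
(K_vf)_n=\sum_{m>n}q_{m-n}\,(v_{2m-1}zf_m+v_{2m}z^2f_{m+1}).
\]
This operator is linear in $v$. If $t\geq1$ and $\abs{z}\leq t$, then
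$\abs{q_{m-n}}\leq mt^{2m-2}$, so its norm on $\ell^\infty$ obeys
\begin{equation} \label{2.1}
\norm{K_v}\leq\sum_{k=1}^\infty kt^k\abs{v_k}.
\end{equation}
In particular, $\norm{K_v}\leq\norm{v}$ for $\abs{z}\leq1$. With
$\one=(1,1,\dots)$, the Born series is
\begin{equation} \label{2.2}
L_v(z)=1+\sum_{d=1}^\infty\ell_d, \qquad \ell_d=(K_v^d\one)_0 .
\end{equation}

Fix $t\in(1,r)$, and fix $N$ so that
$\sum_k kt^k\abs{x_{k+2n}}\leq\frac14$ for all $n\geq N$. For such $n$,
set $g_n=L_{\tau^nx}$. By \eqref{2.1}, $g_n$ is analytic in $\bbD_t$,
and there $\abs{g_n-1}\leq\frac13$ and $g_n\to1$ uniformly. Shifting
the summation index shows that
$(K_v^d\one)_n=(K_{\tau^nv}^d\one)_0$. Hence
\[
g_n=1+\sum_{m>n}q_{m-n}\,(x_{2m-1}zg_m+x_{2m}z^2g_{m+1})
\qquad (n\geq N).
\]
Since $q_m-z^2q_{m-1}=1$,
\[
g_n-z^2g_{n+1}=1-z^2+\sum_{m>n}(x_{2m-1}zg_m+x_{2m}z^2g_{m+1}).
\]
Subtracting consecutive equations gives, for $n>N$,
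\[
g_{n-1}=(1+z^2-b_nz)g_n-a_n^2z^2g_{n+1}.
\]
We use this recursion to define $g_{N-1},\dots,g_0$. Then every $g_n$
is analytic in $\bbD_t$ with $g_n(0)=1$, and
\begin{equation} \label{2.3}
u_n=\biggl(\,\prod_{j\geq n}a_j\biggr)^{-1}z^ng_n
\end{equation}
is the Jost solution.

Write $f^\sharp(z)=f(1/z)$. Both $u_n$ and $u_n^\sharp$ solve
\eqref{1.3}, so their Wronskian is independent of $n$. Letting
$n\to\infty$, we find
\begin{equation} \label{2.4}
a_n(u_{n+1}u_n^\sharp-u_nu_{n+1}^\sharp)=z-z^{-1}
\qquad (n\geq0,\ t^{-1}<\abs{z}<t).
\end{equation}
For $0<\abs{z}<1$, the vector $(u_1,u_2,\dots)$ is a nonzero element of
$\ell^2$ which $z+z^{-1}-J$ maps to $u_0\delta_1$. Thus
\begin{equation} \label{2.5}
M=u_1/u_0
\end{equation}
and $u_0,u_1$ have no common zero. The zeros of $u$ in $\bbD$ are
therefore the poles of $M$, and they are simple because $J$ is
self-adjoint. Also $u(0)>0$, and \eqref{2.4} gives
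$\abs{u(e^{i\theta})}^2\Ima M(e^{i\theta})=\sin\theta$. These are the
properties by which $u$ is defined in \cite{Jost3}.

For $n\geq N$, $g_n$ has no zeros in $\bbD_t$, so
\[
s_n=(1-z^{-2})\,\frac{u_n}{u_n^\sharp}
\]
is analytic in $t^{-1}<\abs{z}<t$. We define $y_k$ by the Laurent
expansion $s_N=\sum_{k=-\infty}^\infty y_kz^k$, and we write
$y=\{y_k\}_{k=1}^\infty$.

\begin{proposition} \label{P2.1}
For $j=1,2$ and $d\geq2$, there are $d$-linear forms $Q_{j,d}$ on $X$,
of norm at most $2^{d+1}$, such that for all $n\geq N$,
\begin{equation} \label{2.6}
y_{2n+j}=x_{2n+j}+\sum_{d=2}^\infty Q_{j,d}(\tau^nx,\dots,\tau^nx).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{2.3} and \eqref{2.4}, for $m>N$,
\[
s_{m-1}-s_m=\text{const}\cdot z^{2m}\,
\frac{(1-z^{-2})^2}{g_{m-1}^\sharp\,g_m^\sharp}.
\]
The fraction is analytic in $\abs{z}\geq1$, including $\infty$, so the
right side contains no power of $z$ above $z^{2m}$. Summing over
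$N<m\leq n$, we see that $s_N$ and $s_n$ have the same coefficients
above $z^{2n}$. Put $v=\tau^nx$. As
$s_n=z^{2n}(1-z^{-2})L_v/L_v^\sharp$, it follows that
\begin{equation} \label{2.7}
y_{2n+j}=\text{the coefficient of $z^j$ in }
(1-z^{-2})\,\frac{L_v}{L_v^\sharp}.
\end{equation}

On $\partial\bbD$, use \eqref{2.2} to expand
\[
\frac{L_v}{L_v^\sharp}=\biggl(1+\sum_{d\geq1}\ell_d\biggr)
\sum_{p\geq0}\biggl(-\sum_{d\geq1}\ell_d^\sharp\biggr)^p .
\]
Here $\ell_d$ is the value at $(v,\dots,v)$ of the $d$-linear map
\[
(v^{(1)},\dots,v^{(d)})\mapsto(K_{v^{(1)}}\cdots K_{v^{(d)}}\one)_0
\]
from $X^d$ to $C(\partial\bbD)$, whose norm is at most $1$. When we
multiply out, each product of total degree $d$ likewise comes from a
$d$-linear map of norm at most $1$. There are $2^d$ such products,
since
\[
\frac{1}{1-\lambda}\sum_{p\geq0}
\biggl(\frac{\lambda}{1-\lambda}\biggr)^p=\frac{1}{1-2\lambda}.
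\]
As $\norm{v}\leq\frac14$, the expansion converges absolutely and
uniformly. Multiply its part of degree $d$ by $1-z^{-2}$ and take the
coefficient of $z^j$. This defines $Q_{j,d}$, independently of $n$,
with norm at most $2\cdot2^d$.

It remains to find the contributions to \eqref{2.7} of degrees $0$ and
$1$, that is, of $(1-z^{-2})(1+\ell_1-\ell_1^\sharp)$. Positive powers
of $z$ occur only in
\[
(1-z^{-2})\ell_1=\sum_{m=1}^\infty(z^{2m}-1)(v_{2m-1}z^{-1}+v_{2m}),
\]
where the coefficient of $z^j$ is $v_j=x_{2n+j}$.
\end{proof}

\section{Asymptotic Series for the Nonlinear Terms} \label{s3}

We next show that $x$ has an asymptotic series if and only if $y$ does.
Fix a set $\Gamma\subset\{z\mid\abs{z}>1\}$, possibly empty, which is
closed under products and under $\mu\mapsto-\mu$. A \emph{$\Gamma$-sum}
is a finite sum of sequences $p(k)\mu^{-k}$, with $p$ a polynomial and
$\mu\in\Gamma$. For $\rho>1$, let $\calA_\rho$ be the vector space of
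sequences that differ from a $\Gamma$-sum by $O(\rho^{-k})$. These
spaces decrease as $\rho$ increases.

The generating function of $p(k)\mu^{-k}$ is rational with no pole
other than $\mu$, and every principal part at $\mu$ has Taylor
coefficients of this form. Subtracting the principal parts at the
finitely many poles in $\abs{z}\leq\rho$ therefore shows that, for
$1<R\leq\infty$,
\begin{equation} \label{3.1}
\begin{gathered}
\textstyle\sum_k v_kz^k
\text{ is meromorphic in $\bbD_R$ with all its poles in $\Gamma$}\\
\Longleftrightarrow\quad v\in\calA_\rho\text{ for all }\rho\in(1,R).
\end{gathered}
\end{equation}

\begin{lemma} \label{L3.1}
If $\rho\geq r$ and $x\in\calA_\rho$, then $y-x\in\calA_{r\rho}$.
\end{lemma}

\begin{proof}
Write $x=e+h$, where $e$ is a $\Gamma$-sum and $h_k=O(\rho^{-k})$. By
\eqref{1.2} and $\rho\geq r$,
\[
\norm{\tau^nx}+\norm{\tau^ne}=O(r^{-2n}), \qquad
\norm{\tau^nh}=O(\rho^{-2n}).
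\]
Choose $D\geq2$ with $r^D\geq\rho$. The terms of \eqref{2.6} with $d>D$
add up to $O(\norm{\tau^nx}^{D+1})$, which is $O((r\rho)^{-2n})$. In
each of the other terms, substitute $x=e+h$ and expand. Because
$d\geq2$, any resulting term that involves $h$ is
$O(\rho^{-2n}r^{-2n})$. Thus
\begin{equation} \label{3.2}
(y-x)_{2n+j}=\sum_{d=2}^DQ_{j,d}(\tau^ne,\dots,\tau^ne)
+O((r\rho)^{-2n}).
\end{equation}

Expanding $p(k+2n)\mu^{-k-2n}$ in powers of $n$ shows that $\tau^ne$ is
a finite sum of terms $n^l\mu^{-2n}w$, where $\mu\in\Gamma$ and
$w\in X$ does not depend on $n$. By multilinearity, the sum in
\eqref{3.2} is a finite linear combination of terms $n^l\nu^{-2n}$ with
$\nu=\mu_1\cdots\mu_d\in\Gamma$. Finally,
\[
k\mapsto\frac12\biggl(\frac{k-j}{2}\biggr)^l
\bigl[\nu^{j-k}+(-\nu)^{j-k}\bigr]
\]
is a $\Gamma$-sum which equals $n^l\nu^{-2n}$ at $k=2n+j$ and vanishes
when $k-j$ is odd. So the expansions for $j=1$ and $j=2$ combine into
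one $\Gamma$-sum, with error $O((r\rho)^{-k})$.
\end{proof}

\begin{remark}
This proof accounts for the shape of $\tG$. The products come from
multilinearity, and the signs come from the fact that $\tau$ shifts by
two places.
\end{remark}

\begin{proposition} \label{P3.2}
For every $\rho>1$, $x\in\calA_\rho$ if and only if $y\in\calA_\rho$.
\end{proposition}

\begin{proof}
By \eqref{1.2}, $x\in\calA_r$, and so $y\in\calA_r$ by
Lemma~\ref{L3.1}. We may therefore suppose $\rho>r$. If
$x\in\calA_\rho$, the lemma gives $y\in\calA_\rho$. Conversely, let
$y\in\calA_\rho$. If $x\in\calA_{\rho'}$ for some $\rho'\geq r$, the
lemma gives
\[
x=y-(y-x)\in\calA_{\min(\rho,\,r\rho')}.
\]
Starting from $\rho'=r$, we reach $\rho$ in finitely many steps.
\end{proof}

\section{Bound States and the Poles of the Jost Solution} \label{s4}

What is left is to relate $Y(z)=\sum_{k\geq1}y_kz^k$ to $u$. The point
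is that $P$ is the set of poles of the pair $(u_0,u_1)$, and \eqref{1.3}
preserves the poles of a consecutive pair.

\begin{proposition} \label{P4.1}
Let $1<R\leq\infty$. Then $Y$ is meromorphic in $\bbD_R$ if and only if
$u$ is, and in that case its set of poles there is exactly $P$.
\end{proposition}

\begin{proof}
The function $Y$ and all the $u_n$ are analytic near $\overline{\bbD}$,
so only $1<\abs{z}<R$ matters. In that region, $s_N-Y$ is analytic,
since it has no positive powers of $z$, and $(1-z^{-2})/u_N^\sharp$ is
analytic and nonvanishing. Hence $Y$ is meromorphic if and only if
$u_N$ is, and they then have the same poles.

Rewrite \eqref{2.4} as
\begin{equation} \label{4.1}
u_{n+1}=\frac{u_nu_{n+1}^\sharp+a_n^{-1}(z-z^{-1})}{u_n^\sharp}.
\end{equation}
The functions $u_n^\sharp$ are analytic in $\abs{z}>1$ and not
identically zero. So if some $u_n$ is meromorphic in $\bbD_R$, then
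$u_{n+1}$ is too, and by \eqref{1.3}, all of them are. This proves the
first assertion.

Suppose they are meromorphic, and let $\Pi_n$ be the set of points at
which $u_n$ or $u_{n+1}$ has a pole. By \eqref{1.3}, $\Pi_n$ does not
depend on $n$. Since $u_N^\sharp$ has no zeros, \eqref{4.1} shows that
$\Pi_N$ is the set of poles of $u_N$, and so of $Y$.

To compute $\Pi_0$, let $1<\abs{\zeta}<R$, suppose $\zeta$ is not a
pole of $u$, and put $z_0=1/\zeta$. The zeros of $u$ in $\bbD$ are
simple. So by \eqref{4.1} with $n=0$, $\zeta$ is a pole of $u_1$ if and
only if
\[
u(z_0)=0 \quad\text{and}\quad u(1/z_0)\,u_1(z_0)\neq z_0-z_0^{-1}.
\]
At a zero of $u$, \eqref{2.5} gives $u_1(z_0)=u'(z_0)\Res_{z_0}M$, so
this says precisely that $z_0$ is a noncanonical zero. Thus $\Pi_0=P$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T1.1} and \ref{T1.2}]
By \eqref{3.1} and Proposition~\ref{P3.2}, for any $\Gamma$ as in
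Section~\ref{s3}, $B$ is meromorphic in $\bbD_R$ with poles in $\Gamma$
if and only if the same holds for $Y$. Combine this with
Proposition~\ref{P4.1}. The choice $\Gamma=\{z\mid\abs{z}>1\}$ shows
that $B$ is meromorphic in $\bbD_R$ if and only if $u$ is. The choices
$\Gamma=\tG(T)$ and $\Gamma=\tG(P)$ give the two inclusions in
\eqref{1.5}. This proves Theorem~\ref{T1.2}. Theorem~\ref{T1.1} follows
by taking $R=\infty$ and $\Gamma=\{z\mid\abs{z}>1\}$ in \eqref{3.1}.
\end{proof}

Although it was not needed above, the cancellation result in
Theorem~1.5 of \cite{Jost3} can also be read off from \eqref{2.6}.

\begin{theorem}[Simon \cite{Jost3}] \label{T4.2}
If $\limsup\abs{x_k}^{1/k}=R^{-1}<1$, then $(1-z^2)u+z^2u^\sharp B$ is
analytic in $R^{-1}<\abs{z}<R^2$.
\end{theorem}

\begin{proof}
By Theorem~\ref{T1.2} with $T=\emptyset$, $u$ is analytic in $\bbD_R$,
so the function is analytic in $R^{-1}<\abs{z}<R$. It equals
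\[
z^2u^\sharp(B-s_N)+(1-z^2)\,\frac{W_0}{u_N^\sharp},
\qquad W_n=u_nu_N^\sharp-u_n^\sharp u_N .
\]
By \eqref{2.6}, $y_k-x_k=O(\rho^{-2k})$ for each $\rho\in(1,R)$, so
$B-s_N$ continues analytically to $1<\abs{z}<R^2$. The sequence $W_n$
solves \eqref{1.3} with $W_N=0$ and, by \eqref{2.4},
$W_{N+1}=a_N^{-1}(z-z^{-1})$. Hence $W_0$ is a Laurent polynomial, and
the second term is analytic in $\abs{z}>1$.
\end{proof}

\end{document}
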